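\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mp}{Mp}
\newcommand{\tG}{\widetilde G}
\newcommand{\tM}{\widetilde M}
\newcommand{\bU}{\overline U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
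\newcommand{\cS}{\mathcal S}
\newcommand{\sH}{\mathsf H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Zp}{\overline{\mathbb Z}[1/p]}
\newcommand{\der}{\mathrm{der}}
\newcommand{\scn}{\mathrm{sc}}

\title{Reduction to depth zero for disconnected tame $p$-adic groups\\
via the Weil representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a nonarchimedean local field of odd residual characteristic $p$.
Let $\tG$ be the group of $F$-points of a possibly disconnected reductive
group whose identity component $G$ splits over a tame extension. We show that
the Hecke algebra in $\tG$ of a Kim--Yu type is isomorphic, preserving
supports, to an essentially depth-zero Hecke algebra of a disconnected twisted
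Levi subgroup $\tG^0$. If $p$ does not divide the order of the absolute Weyl
group of $G$, then every block of $\tG$ is equivalent to a depth-zero block of
a central extension of such a group $\tG^0$ by a cyclic $p$-group. Nothing is
assumed about the group of components. The extension is not needed if that
group has cyclic Sylow $p$-subgroups, and we show that it cannot be dispensed
with in general. For connected groups these results are due to
Adler--Fintzen--Mishra--Ohara and Dat--Fintzen.

The isomorphisms and equivalences come from one functor, which is defined over
$\Zp$ and commutes with automorphisms, Jacquet functors and parabolic
induction. The key step is to realize all the Heisenberg representations of
Yu's construction inside a single Weil representation of $\tG^0$.
\end{abstract}

\tableofcontents

\numberwithin{equation}{section}
\section{Introduction}

Under a tameness assumption, the smooth representations of a connected
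reductive $p$-adic group are governed by the depth-zero representations of its
twisted Levi subgroups. Adler, Fintzen, Mishra and Ohara \cite{AFMO} proved
this for complex Bernstein blocks by comparing Hecke algebras, and Dat and
Fintzen \cite{DF} extended it to coefficients in $\Zp$. Both works require the
group to be connected. This excludes the full orthogonal groups, the groups
$G\rtimes\langle\theta\rangle$ that occur in twisted endoscopy and base change,
and the other disconnected groups for which local Langlands conjectures are
formulated in \cite{Kal2}. In this paper we remove the connectedness hypothesis.

To state the results, let $F$ be a nonarchimedean local field of odd residual
characteristic $p$, and let $G$ be a connected reductive $F$-group that splits
over a tamely ramified extension. We write $G$ also for $G(F)$. Let $\tG$ be a
group that contains $G$ as an open normal subgroup and acts on it by algebraic
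automorphisms. The main example is the group of $F$-points of a reductive group
with identity component $G$. Coefficients are taken in any commutative
$\Zp$-algebra, for instance an algebraically closed field of characteristic
different from $p$.

Let $\Sigma$ be the positive-depth part of an input for the construction of Kim
and Yu \cite{Yu,KY}. It provides a twisted Levi subgroup $G^0$, a character
$\phi$ of $G^0$, and, for each point $x$ of the building of $G^0$, a pro-$p$
group $K_x$ with a Heisenberg representation $\kappa_x$. Let $\tG^0$ be the
subgroup of $\tG$ that preserves $G^0$ and the restrictions of $\phi$ to the
groups $G^0_{x,0+}$. It satisfies $\tG^0\cap G=G^0$. Let $\Rep^\phi(\tG^0)$ be
the category of representations of $\tG^0$ whose restriction to $G^0$ is the
twist by $\phi$ of a depth-zero representation. We construct an exact functor
\[
R=R_\Sigma\colon\Rep(\tG)\longrightarrow\Rep^\phi(\tG^0).
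\]

Let $K^0\supset G^0_{x,0+}$ be a subgroup of $\tG^0$ that fixes $x$, and let
$\rho^0$ be a representation of $K^0$ on which $G^0_{x,0+}$ acts by $\phi$. We
extend $\kappa_x$ to $K=K^0K_x$ and put $\rho=\rho^0\otimes\kappa_x$. Every
Kim--Yu type is of this form. Our first main result, Theorem~\ref{thm:hecke},
is that $R$ induces a support-preserving algebra isomorphism
\begin{equation}\label{eq:intro1}
\cH(\tG,(K,\rho))\xrightarrow{\ \sim\ }\cH(\tG^0,(K^0,\rho^0)).
\end{equation}
The second, Theorem~\ref{thm:equiv}, is that if $p$ does not divide the order
of the absolute Weyl group $W$ of $G$, then the functors $R_\Sigma$ give an
equivalence
\begin{equation}\label{eq:intro2}
\Rep(\tG)\xrightarrow{\ \sim\ }\prod_{\Sigma}\Rep^\phi(\tG^0),
\end{equation}
where $\Sigma$ runs over the $\tG$-conjugacy classes of pairs
$(G^0,\phi|_{G^0_{0+}})$.

For connected groups one reaches depth zero by twisting with $\phi^{-1}$. In
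general $\phi$ need not extend to $\tG^0$. When $\tG$ is reductive and
$p\nmid|W|$, we show in Theorem~\ref{thm:depthzero} that the obstruction comes
from a class in $H^2(\tG^0/G^0,\mu_{p^\infty})$. It follows that \emph{every
block of $\tG$ is equivalent to a depth-zero block of a reductive group with
identity component $G^0$}, namely a central extension of $\tG^0$ by a cyclic
$p$-group. If the component group of $\tG$ has cyclic Sylow $p$-subgroups, in
particular if it is cyclic or of order prime to $p$, then $\tG^0$ itself will
do. Appendix~\ref{app} exhibits a block for which it does not.

These statements do not follow from the connected case by Clifford theory
alone. One would need an equivalence for $G$ that commutes with the action of
$\tG^0$ coherently, since otherwise the $2$-cocycles that govern the extension
of representations to $\tG$ could differ on the two sides. Already for
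connected groups the naive comparison is off by the quadratic character of
\cite{FKS}, see \cite[Appendix~A.2]{AFMO}, and the correction in \cite{AFMO}
involves auxiliary choices. Our functor does commute coherently with all
automorphisms that preserve $\Sigma$ (Corollary~\ref{cor:aut}). It also
commutes with Jacquet functors and parabolic induction
(Theorem~\ref{thm:jacquet}).

We sketch the construction. The $F$-vector space $\fm=\fg/\fg^0$ carries a
symplectic form built from the generic elements of $\Sigma$. This form is in
general not invariant under $\tG^0$, and it cannot be averaged when $p$ divides
the number of components. We make it invariant by replacing its coefficients by
their leading terms. The same leading terms define an invertible semisimple
element of $\mathfrak{sp}(\fm)$ that commutes with $\tG^0$. So $\tG^0$ acts on
$\fm$ through a product of unitary and general linear groups, over which the
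metaplectic extension is known to split. Thus $\tG^0$ acts on the Heisenberg
representation $\cS$ of $\fm$. We realize each $\kappa_x$ as the space of
vectors in $\cS$ fixed by a lattice, and define $R(V)$ by gluing the modules
$\Hom_{K_x}(\kappa_x,V)$ over the building.

For $\tG=G$, the isomorphism \eqref{eq:intro1} for Kim--Yu types is
\cite[Theorem~4.3.11]{AFMO}, up to the normalization discussed in
Remark~\ref{rem:KY}, and \eqref{eq:intro2} is the main result of \cite{DF}. The
idea of defining the functor by a coefficient system of Heisenberg--Weil
representations is taken from \cite{DF}. We use their exhaustion theorem, but
not their equivalence. For their functors, Dat and Fintzen leave open the
preservation of supports and the compatibility with parabolic induction. The
compatibility with Gelfand--Graev representations was proved by Ohara and Tsai
\cite{OT}. The symplectic $F$-space $\fm$ and its weight decomposition are
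central in the work of Fintzen and Kaletha \cite{FK}, who use them to explain
the character of \cite{FKS}. The splitting over unitary groups is classical
\cite{MVW,Ku}. Section~\ref{sec:data} adapts arguments of \cite{Yu,HM,Kal1},
and variants of its results appear in \cite{KY,DF}. For other recent work on
disconnected $p$-adic groups see \cite{CK,Fu}. We keep the assumptions of
\cite{AFMO} that $G$ is tame and $p$ is odd.

\subsection*{Structure of the paper and guidance for the reader}
Section~\ref{sec:data} treats equivalence and intertwining of data.
Section~\ref{sec:weil} constructs the action of $\tG^0$ on the Heisenberg
representations and contains the main new step. Section~\ref{sec:main} defines
$R$ and proves the theorems. A reader who knows Yu's construction can begin
with Section~\ref{sec:weil}. The appendix contains the example mentioned above.

\subsection*{Notation}
We write $\cO$, $\fp$, $\mathfrak f$ and $\ord$ for the ring of integers, its
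maximal ideal, the residue field and the valuation of $F$, and we fix a
uniformizer $\varpi$. The coefficient ring $\cC$ is a nonzero commutative
$\Zp$-algebra, and $\Rep(H)$ is the category of smooth $\cC$-representations of
$H$. Characters are smooth and, unless stated otherwise, take values in
$\mu_{p^\infty}$. Note that $\zeta-1\in\cC^\times$ for
$1\ne\zeta\in\mu_{p^\infty}$. We fix a character $\Psi$ of $F$ that is trivial
on $\fp$ but not on $\cO$. For $K$ open in $H$ we write
$\ind_K^H\rho=\bigoplus_{h\in H/K}h\otimes\rho$ and
$\cH(H,(K,\rho))=\End_H(\ind_K^H\rho)$.

The group $\tG$ is locally profinite, $G$ is open and normal in it, and
conjugation by each element of $\tG$ is induced by an $F$-automorphism of $G$.
Gothic letters denote Lie algebras. For a root $\alpha$ we put
$H_\alpha=d\alpha^\vee(1)$, and $E_{\pm\alpha}$ are root vectors with
$[E_\alpha,E_{-\alpha}]=H_\alpha$. We use the groups $G_{x,t}$ and
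$(G',G)_{x,(t',t)}$, the corresponding lattices, the Moy--Prasad isomorphisms
and their descent along tame extensions as in \cite[\S\S1--2]{Yu}. A character
is \emph{represented} by $X\in\fg^*$ if it corresponds to $\Psi\circ X$ under a
Moy--Prasad isomorphism.

\numberwithin{equation}{subsection}
\section{Equivalence and intertwining of data}\label{sec:data}

\subsection{Data and their compact open subgroups}

\begin{definition}
A \emph{datum} $\Sigma$ for $G$ consists of tame twisted Levi subgroups
$G^0\subsetneq\dots\subsetneq G^d=G$, real numbers $0<r_0<\dots<r_{d-1}$, and
characters $\phi_i$ of $G^i$ for $0\le i\le d$, such that $\phi_i$ is
$G^{i+1}$-generic of depth $r_i$ for $i<d$.
\end{definition}

Genericity means that $\phi_i$ is trivial on $G^i_{x,r_i+}$ and is represented
on $G^i_{x,r_i}$ by a $G^i$-invariant element $X_i\in\fg^{i*}$ of depth $-r_i$,
which we fix, with the following properties for a maximal torus $T$ of $G^i$.
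\begin{description}
\item[GE1] $\ord X_i(H_\alpha)=-r_i$ for the roots $\alpha$ of $G^{i+1}$ that
are not roots of $G^i$.
\item[GE2] The stabilizer of $X_i|_\ft$ modulo $\ft^*_{(-r_i)+}$ in the Weyl
group of $G^{i+1}$ is the Weyl group of $G^i$.
\end{description}
This does not depend on $x$ by \cite[Lemma~3.3.1]{AFMO}. Note that
$X_i(H_\alpha)=0$ for the roots of $G^i$. We put $s_i=r_i/2$ and
$\phi=\prod_i\phi_i|_{G^0}$. Let $\cB^0$ be the image of the building of $G^0$
in the reduced building of $G$. For $x\in\cB^0$ put
\[
K_x=G^0_{x,0+}G^1_{x,s_0}\cdots G^d_{x,s_{d-1}},\qquad
K_{x,+}=G^0_{x,0+}G^1_{x,s_0+}\cdots G^d_{x,s_{d-1}+},
\]
and $J^i_x=(G^i,G^{i+1})_{x,(r_i,s_i)}$. Then
$K_x=G^0_{x,0+}J^0_x\cdots J^{d-1}_x$ and $K_x\cap G^0=G^0_{x,0+}$. For $i<d$,
extend $\phi_i$ from $G^i_{x,0+}$ to a character $\hat\phi_i$ of
$G^i_{x,0+}G_{x,s_i+}$ that is trivial on $(G^i,G)_{x,(r_i+,s_i+)}$. We obtain
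Yu's character $\vartheta_x=\phi_d\prod_{i<d}\hat\phi_i$ of $K_{x,+}$, which is
invariant under $K_x$ \cite[\S4]{Yu}.

If $d>0$, the \emph{truncation} of $\Sigma$ is the datum for $G^{d-1}$ with
characters $\phi_0,\dots,\phi_{d-2},\phi_{d-1}\phi_d$. It has the same $G^0$
and $\phi$. Its groups and characters are obtained from $K_x$, $K_{x,+}$ and
$\vartheta_x$ by restriction to $G^{d-1}$.

\begin{definition}
Two data are \emph{equivalent} if they have the same $G^0$ and their characters
$\phi$ agree on $G^0_{x,0+}$ for all $x\in\cB^0$. We write $\tG^0$ for the
stabilizer in $\tG$ of the equivalence class of $\Sigma$.
\end{definition}

\subsection{Equivalent data}

We recall the following facts from \cite[\S3.5]{Kal1}.

\begin{lemma}\label{lem:char}
Let $\psi$ be a character of $G$ and $T$ a tame maximal torus.
\begin{enumerate}
\item The character $\psi$ is trivial on the image of each $G_{\scn,x,0+}$.
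\item Suppose that $p\nmid|\pi_1(G_\der)|$, and let $D=G/G_\der$. For $t>0$ the
maps $G_{x,t}\to D_t$ and $T_t\to D_t$ are onto, and there is a character of
$D_{0+}$ that pulls back to $\psi$ on every $G_{x,0+}$.
\end{enumerate}
\end{lemma}

In case (2), suppose that $\psi$ is trivial on $T_{r+}$. Then it is trivial on
every $G_{x,r+}$. If $r>0$, it is moreover represented on every $G_{x,r/2+}$ by
one $G$-invariant element $X_\psi\in\fg^*$ of depth at least $-r$, pulled back
from $D$.

In the proofs of Lemma~\ref{lem:rigid} and Proposition~\ref{prop:int} we may
assume that $G_\der$ is simply connected, and hence that the same holds for all
twisted Levi subgroups. Indeed, we can pull both data back to a tame
$z$-extension. This is surjective on the filtration subgroups of positive depth
\cite[\S3.5]{Kal1} and preserves GE1, which is all that these proofs use.

\begin{notation}\label{not:top}
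Let $\Sigma,\Sigma'$ be data with $d+d'>0$. Let $r$ be the largest of the
numbers $r_i,r'_i$, and put $s=r/2$ and $\psi=\phi_d/\phi'_{d'}$. Put
$(L,X)=(G^{d-1},X_{d-1})$ if $d>0$ and $r_{d-1}=r$, and $(L,X)=(G,0)$
otherwise. Define $(L',X')$ likewise. In both cases a root $\alpha$ belongs to
$L$ if and only if $\ord X(H_\alpha)>-r$, and $\vartheta_x/\phi_d$ is
represented on $(L,G)_{x,(r,s+)}$ by $X$. If $L=L'$, then this is a proper
subgroup and both truncations are data for it.
\end{notation}

\begin{lemma}\label{lem:rigid}
Let $\Sigma,\Sigma'$ be data. Suppose that $\phi=\phi'$ on $T_{0+}$ for a tame
maximal torus $T$ of $G$ contained in $G^0\cap G'^0$. Then the two data have
the same groups $G^i$, depths $r_i$ and characters $\vartheta_x$, and
\[
\ord\bigl(X_i(H_\alpha)-X'_i(H_\alpha)\bigr)>-r_i
\quad\text{for all roots $\alpha$ of $G^{i+1}$.}
\]
In particular they are equivalent.
\end{lemma}

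\begin{proof}
We argue by induction on $\dim G$. If $d=d'=0$, apply Lemma~\ref{lem:char}.
Otherwise $\psi$ is trivial on $T_{r+}$, so we have the element $X_\psi$.
Comparing $\phi$ and $\phi'$ on $T_r$ shows that $X+X_\psi-X'$ restricts to an
element of $\ft^*_{(-r)+}$. Since $X_\psi(H_\alpha)=0$, we get
$\ord(X(H_\alpha)-X'(H_\alpha))>-r$ for all $\alpha$, and hence $L=L'$. The
induction hypothesis for the truncations gives the remaining claims, except
that it gives $\vartheta_x=\vartheta'_x$ only on $K_{x,+}\cap L$. But $K_{x,+}$
is generated by this subgroup and $(L,G)_{x,(r+,s+)}$. On the latter we have
$\vartheta_x/\vartheta'_x=\psi$, which is trivial there because it is
represented by $X_\psi$.
\end{proof}

It follows that $\tG^0$ normalizes each $G^i$, and that $n\in\tG^0$ carries
$(K_x,K_{x,+},\vartheta_x)$ to $(K_{nx},K_{nx,+},\vartheta_{nx})$.

\begin{lemma}\label{lem:stab}
We have $\tG^0\cap G=G^0$.
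\end{lemma}

\begin{proof}
Let $g\in\tG^0\cap G$ and $d>0$. By induction it suffices to show that $g$ lies
in $L=G^{d-1}$. We know that $g$ normalizes $L$ and fixes $\phi_d$. Let $T$ be
a tame maximal torus of $G^0$ and $r=r_{d-1}$. Comparing $\phi$ and ${}^g\phi$
on $T_r$ shows that $gX_{d-1}$ and $X_{d-1}$ agree on $\ft$ modulo
$\ft^*_{(-r)+}$. Over a separable closure write $g=nl$, where $l$ lies in $L$
and $n$ normalizes $T$. Then $nX_{d-1}=gX_{d-1}$, so $n$ lies in $L$ by GE2.
\end{proof}

\subsection{Intertwining}

\begin{proposition}\label{prop:int}
Let $\Sigma,\Sigma'$ be data, $x\in\cB^0$ and $y\in\cB'^0$. If
$\vartheta_x=\vartheta'_y$ on $K_{x,+}\cap K'_{y,+}$, then there are $k\in K_x$
and $k'\in K'_y$ such that ${}^k\Sigma$ and ${}^{k'}\Sigma'$ are equivalent.
\end{proposition}

\begin{proof}
We argue by induction on $\dim G$. Let $T$ be a tame maximal torus of $G$ whose
apartment contains $x$ and $y$. If $d=d'=0$, Lemma~\ref{lem:rigid} applies.
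Otherwise we use Notation~\ref{not:top}. The character $\psi$ is trivial on
$T_{r+}\subset G_{x,r+}\cap G_{y,r+}$, so we have $X_\psi$. Write
$\fg=\fl\oplus\mathfrak n=\fl'\oplus\mathfrak n'$, where $\mathfrak n$ and
$\mathfrak n'$ are the sums of the remaining root spaces.

The characters $\vartheta_x/\phi'_{d'}$ of $(L,G)_{x,(r,s+)}$ and
$\vartheta'_y/\phi'_{d'}$ of $(L',G)_{y,(r,s+)}$ are represented by $X+X_\psi$
and $X'$, and they agree on the intersection. Every element of
$\fg_{x,s+}\cap\fg_{y,s+}$ corresponds to an element of
$G_{x,s+}\cap G_{y,s+}$ under the Moy--Prasad isomorphisms at both points
\cite[\S\S1--2]{Yu}. By duality, the cosets
\[
X+X_\psi+\fl^*_{x,(-r)+}+\mathfrak n^*_{x,-s}
\qquad\text{and}\qquad
X'+\fl'^*_{y,(-r)+}+\mathfrak n'^*_{y,-s}
\]
meet. Their intersection is open, so it contains a regular semisimple element
$Y$, that is, a geometric conjugate of an element of $\ft^*$ that vanishes on
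no $H_\alpha$. The connected centralizer of $Y$ is a maximal torus $T_Y$.

By GE1, the map $v\mapsto\operatorname{ad}^*(v)X$ takes $\mathfrak n_{x,t}$
onto $\mathfrak n^*_{x,t-r}$ for all $t$. Successive approximation, as in
\cite[Lemma~8.6]{Yu}, therefore conjugates $Y$ into
$X+X_\psi+\fl^*_{x,(-r)+}$ by an element of $G_{x,s}\subset K_x$. Conjugating
$\Sigma$ by an element of $K_x$ does not change $K_x$, $K_{x,+}$ or
$\vartheta_x$. So we may assume that
\[
Y_0:=Y-X-X_\psi\in\fl^*_{x,(-r)+},\qquad\text{and similarly}\qquad
Y-X'\in\fl'^*_{y,(-r)+}.
\]
The connected center of $L$ fixes $Y$. So it lies in $T_Y$, and $T_Y\subset L$.

We claim that $\ord Y_0(H_\alpha)>-r$ for every root $\alpha$ of $T_Y$. Let $E$
be a finite extension that splits $T_Y$, and let $N$ be the unipotent radical
of a Borel subgroup of $L_E$ containing $T_Y$. There is $u\in N(E)$ such that
$u^{-1}x$ lies in the apartment of $T_Y$. Then
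$\Ad(u)H_\alpha\in\fl(E)_{x,0}$, and hence $\ord Y_0(\Ad(u)H_\alpha)>-r$. Now
$Y_0$ is fixed by $T_Y$, so it vanishes on the Lie algebra of $N$, which
contains $\Ad(u)H_\alpha-H_\alpha$. This proves the claim.

Thus $L$ contains $T_Y$, and its roots are those with $\ord Y(H_\alpha)>-r$.
The same holds for $L'$. So $L=L'$, and we conclude by applying the induction
hypothesis to the truncations.
\end{proof}

\begin{notation}\label{not:iwahori}
Let $S$ be a maximal split torus of $G^0$ and
$\lambda\in X_*(S)\otimes\mathbb R$. Let $M$ be the centralizer of $\lambda$ in
$G$, and let $U$ and $\bU$ be the unipotent subgroups on which $\lambda$ has
positive and negative weights. A superscript $U$, $M$ or $\bU$ denotes the
intersection with that group or with its Lie algebra.
\end{notation}

For $x$ in the apartment of $S$ we have $K_x=K_x^{\bU}K_x^MK_x^U$, with the
factors in any order, and similarly for $K_{x,+}$ \cite[\S4.3]{KY}. For
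$y=x+\lambda$ we have $K_x^M=K_y^M$, $K_x^U\subset K_{y,+}$ and
$K_y^{\bU}\subset K_{x,+}$. Hence
\begin{equation}\label{eq:iwahori}
K_x\cap K_y=K_y^{\bU}K_x^MK_x^U,\qquad K_xK_y=K_x^{\bU}K_x^MK_y^U.
\end{equation}
Any two points of $\cB^0$ are of the form $x$ and $x+\lambda$.

\begin{corollary}\label{cor:cosets}
Let $x,y\in\cB^0$.
\begin{enumerate}
\item If $g\in\tG$ and $\vartheta_x={}^g\vartheta_y$ on
$K_{x,+}\cap{}^gK_{y,+}$, then $g\in K_x\tG^0K_y$.
\item For $n\in\tG^0$ we have $K_xnK_y\cap\tG^0=G^0_{x,0+}\,n\,G^0_{y,0+}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Proposition~\ref{prop:int} to $\Sigma$ and ${}^g\Sigma$. For (2)
we may assume $n=1$. By Lemma~\ref{lem:stab} we have to compute
$K_xK_y\cap G^0$. The group $G^0$ is the centralizer of its connected center,
which normalizes $\bU$, $M$ and $U$. So the three components of an element of
$G^0\cap\bU MU$ lie in $G^0$. The claim now follows from \eqref{eq:iwahori}.
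\end{proof}

\section{The Weil representation of the stabilizer}\label{sec:weil}

We fix a datum $\Sigma$. For $i<d$ let $\fm_i$ be the sum of the nontrivial
weight spaces of the connected center of $G^i$ in $\fg^{i+1}$, and extend $X_i$
by zero on $\fm_i$. Put
\[
\fm=\bigoplus_i\fm_i,\qquad\Lambda_x=\bigoplus_i\fm_{i,x,s_i},\qquad
\Lambda_{x,+}=\bigoplus_i\fm_{i,x,s_i+}.
\]
The group $\tG^0$ acts on $\fm$, and $n\Lambda_x=\Lambda_{nx}$.

\subsection{An invariant symplectic form}

\begin{definition}
An alternating $F$-bilinear form on $\fm$ is \emph{admissible} if it is
$\tG^0$-invariant and
\[
\ord\bigl(\langle E_\alpha,E_{-\alpha}\rangle-X_i(H_\alpha)\bigr)>-r_i
\]
for each root $\alpha$ in $\fm_i$ of a maximal torus of $G^0$.
\end{definition}

By invariance, two root lines are orthogonal unless they are opposite. So GE1
shows that an admissible form is nondegenerate, that
$\langle\Lambda_x,\Lambda_x\rangle\subset\cO$, and that
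$\Lambda_{x,+}=\{v:\langle v,\Lambda_x\rangle\subset\fp\}$.

Let $F^t$ be the maximal tame extension of $F$. Let $C\subset F^{t\times}$ be
the group of those $z$ with $z^m\in\varpi^{\bZ}$ for some $m$ prime to $p$.
Then
\begin{equation}\label{eq:monomial}
F^{t\times}=C\times(1+\fp_{F^t}).
\end{equation}
We write $[z]\in C$ for the first component of $z$. The map $z\mapsto[z]$ is
Galois equivariant, and $[-z]=-[z]$.

\begin{proposition}\label{prop:form}
There are an admissible form on $\fm$ and an invertible element
$\mathbf a\in\mathfrak{sp}(\fm)$ that is diagonalizable over $F^t$ and commutes
with $\tG^0$.
\end{proposition}

\begin{proof}
Let $Z$ be the connected center of $G^0$, and let $T$ be a tame maximal torus
of $G^0$. Let $\xi$ be a weight of $Z$ on $\fm$. The weight space $\fg_\xi$
lies in a single $\fm_i$, and the roots that restrict to $\xi$ lie in a single
irreducible component of the root system. Let $\alpha$ be one of maximal
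length, and let $\beta$ be any other. Then
$k_\beta=|\alpha|^2/|\beta|^2$ is an integer. Since $\beta-\alpha$ is trivial
on $Z$, it is a rational combination of roots of $G^0$. So
$\beta^\vee-k_\beta\alpha^\vee$ is a rational combination of coroots of $G^0$.
It is even an integral combination, because the coroot lattice of a Levi
subgroup is saturated in that of $G$. Hence
\[
X_i(H_\beta)=k_\beta X_i(H_\alpha).
\]
In particular $b(\xi)=X_i(H_\alpha)$ does not depend on $\alpha$. It does not
depend on $T$ either, since $X_i$ is $G^0$-invariant. Put $a(\xi)=[b(\xi)]$.
The functions $a$ and $b$ are odd and Galois equivariant. Define
\[
\langle v,w\rangle=\frac{a(\xi)}{b(\xi)}\,X_i([v,w])
\qquad(v\in\fg_\xi,\ w\in\fg_{-\xi}),
\]
and let all other pairs of weight spaces be orthogonal. This form is
alternating and defined over $F$. It satisfies the required congruence because
$a(\xi)/b(\xi)\in1+\fp_{F^t}$.

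By Lemma~\ref{lem:rigid} and GE1, the function $a$ depends only on the
equivalence class of $\Sigma$. So does the form, because
$\langle E_\beta,E_{-\beta}\rangle=k_\beta a(\xi)$. By transport of structure,
both are invariant under $\tG^0$. Let $\mathbf a$ act on $\fg_\xi$ by $a(\xi)$.
It is defined over $F$, and it lies in $\mathfrak{sp}(\fm)$ because $a$ is odd.
\end{proof}

\subsection{Splitting the metaplectic extension}

Given an admissible form, let $\sH=\fm\times F$ be the Heisenberg group, with
product $(v,z)(w,z')=(v+w,z+z'+\frac12\langle v,w\rangle)$. Let
$(\varrho,\cS)$ be its Schr\"odinger representation with central character
$\Psi$, on the $\cC$-valued Schwartz functions on a Lagrangian. Up to
isomorphism it does not depend on the Lagrangian. Put
$\sH_x=\Lambda_x\times\cO$ and $\sH_{x,+}=\Lambda_{x,+}\times\fp$. Let $e_x$ be
the operator of averaging over $\sH_{x,+}$, and put $\cS_x=e_x\cS$. This is the
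Heisenberg representation of the finite group $\sH_x/\sH_{x,+}$. It is a free
$\cC$-module, and the operators $\varrho(v,0)$ with
$v\in\Lambda_x/\Lambda_{x,+}$ form a basis of $\End_\cC(\cS_x)$.

\begin{definition}
A \emph{Weil action} is a smooth representation $\omega$ of $\tG^0$ on $\cS$
such that
\begin{description}
\item[W1] $\omega(n)\varrho(v,z)\omega(n)^{-1}=\varrho(nv,z)$ for all
$n\in\tG^0$ and $(v,z)\in\sH$;
\item[W2] $\omega(G^0_{x,0+})$ acts trivially on $\cS_x$ for all $x\in\cB^0$.
\end{description}
\end{definition}

\begin{proposition}\label{prop:weil}
The form of Proposition~\ref{prop:form} admits a Weil action.
\end{proposition}

\begin{proof}
First let $\cC=\bC$. We use two classical facts. The first is that the
metaplectic extension by $\bC^\times$ splits, continuously, over unitary and
general linear subgroups of the symplectic group \cite[Ch.~3, \S I]{MVW},
\cite{Ku}. The second is that the double cover $\Mp(\fm)$ splits over the
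stabilizer of a self-dual lattice $\Lambda$, in such a way that the line of
$(\Lambda\times\fp)$-fixed vectors in $\cS$ is fixed pointwise
\cite[Ch.~2, \S II]{MVW}.

The algebra $F[\mathbf a]$ is \'etale, and the adjoint involution sends
$\mathbf a$ to $-\mathbf a$. Since $\mathbf a$ is invertible, the involution is
nontrivial on each field factor that it preserves. So the centralizer
$\mathcal U$ of $\mathbf a$ in $\Sp(\fm)$ is a product of unitary groups and
general linear groups over finite separable extensions of $F$. Let
$\widetilde{\mathcal U}$ be its preimage in $\Mp(\fm)$, and let $\omega_{\Mp}$
be the Weil representation of $\Mp(\fm)$. By the first fact there is a smooth
character $\nu\colon\widetilde{\mathcal U}\to\bC^\times$ that is nontrivial on
the kernel of the cover. After composing it with a retraction
$\bC^\times\to\mu_{2^\infty}$, we may assume that it takes values in
$\mu_{2^\infty}$. Then $\nu\omega_{\Mp}$ descends to $\mathcal U$. Let $\omega$
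be its pullback along $\tG^0\to\mathcal U$. It satisfies W1.

Choose a self-dual lattice $\Lambda$ between $\Lambda_{x,+}$ and $\Lambda_x$.
The group $G^0_{x,0+}$ acts trivially on $\Lambda_x/\Lambda_{x,+}$. So it
preserves $\Lambda$, and by W1 it acts on $\cS_x$ by scalars. Lift it to
$\Mp(\fm)$ by the second fact. The lift is a pro-$p$ group, so $\nu$ is trivial
on it, and it fixes a nonzero vector of $\cS_x$. This proves W2.

In the Schr\"odinger model, the operators of $\Mp(\fm)$ are composed of linear
substitutions, multiplications by quadratic characters, and partial Fourier
transforms, normalized by roots of unity and powers of $\sqrt p$. So $\omega$
preserves the $\Zp$-valued functions, and the general case follows by base
change.
\end{proof}

From now on we fix an admissible form and a Weil action $\omega$.

\subsection{The Heisenberg representations}

We now let $K_x$ act on $\cS_x$. Let $T$ be a maximal torus of $G^0$ that
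splits over a finite tame Galois extension $E$ and whose apartment contains
$x$. Let $Z_i$ be the connected center of $G^i$. We enlarge $E$ so that each
root in $\fm_i$ is nontrivial modulo $\fp_E$ on $Z_i(\cO_E)$. The following is
Yu's special isomorphism \cite[Proposition~11.4]{Yu}, in the form that we need.

\begin{lemma}\label{lem:special}
There is a unique homomorphism
$j^i_x\colon J^i_x(E)\to\sH_x(E)/\sH_{x,+}(E)$ that is given by $(0,X_i)$ on
$G^i(E)_{x,r_i}$ and sends $u_\alpha(t)$ to $(t\,du_\alpha(1),0)$ for the root
groups $u_\alpha$ of $T$ in $\fm_i$. It is independent of $T$, and it is
invariant under conjugation by $G^i(E)_{x,0+}$.
\end{lemma}

\begin{proof}
The quotient of $J^i_x(E)$ by $(G^i,G^{i+1})(E)_{x,(r_i+,s_i+)}$ is a central
extension of $\fm_i(E)_{x,s_i:s_i+}$ by $\fg^i(E)_{x,r_i:r_i+}$. Push it out
along $X_i$. The result is a central extension by the residue field of $E$. Its
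commutator is $X_i([\ ,\ ])$, which is the reduction of $\langle\ ,\ \rangle$,
and the root groups split it over each root line. The Heisenberg extension has
the same commutator and is also split over each root line. The Baer difference
of the two extensions is abelian, so it has a unique splitting compatible with
those over the root lines. This gives $j^i_x$.

The map $j^i_x$ lifts the Moy--Prasad map to $\fm_i(E)_{x,s_i:s_i+}$, is given
by $X_i$ on $G^i(E)_{x,r_i}$, and is $Z_i(\cO_E)$-equivariant. These properties
characterize it. Indeed, two such maps differ by a $Z_i(\cO_E)$-invariant
homomorphism to the center, and this kills the root groups in $\fm_i$ by the
choice of $E$. The last two claims follow from this characterization.
\end{proof}

In particular $j^i_x$ is Galois equivariant. So it restricts to a homomorphism
$J^i_x\to\sH_x/\sH_{x,+}$, which does not depend on $E$. Yu's construction
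\cite[\S4]{Yu}, see also \cite[\S\S3.2, 3.6]{AFMO}, now gives a representation
$\kappa_x$ of $K_x$ on $\cS_x$ with
\begin{equation}\label{eq:kappa}
\kappa_x(g)=\phi(g)\quad(g\in G^0_{x,0+}),\qquad
\kappa_x(g)=\Bigl(\prod_{l>i}\phi_l(g)\Bigr)\varrho(j^i_x(g))\quad(g\in J^i_x).
\end{equation}
The group $K_{x,+}$ acts by $\vartheta_x$, and
$K_x/K_{x,+}\simeq\Lambda_x/\Lambda_{x,+}$. So the quotient of $\cC[K_x]$ on
which $K_{x,+}$ acts by $\vartheta_x$ is $\End_\cC(\cS_x)$. Consequently the
$\vartheta_x$-isotypic part of a representation $V$ of $K_x$ is
$\cS_x\otimes\Hom_{K_x}(\cS_x,V)$.

\begin{proposition}\label{prop:equivariant}
For $n\in\tG^0$ and $k\in K_x$ we have $\omega(n)\cS_x=\cS_{nx}$ and
\[
\omega(n)\kappa_x(k)\omega(n)^{-1}=\kappa_{nx}(nkn^{-1}).
\]
\end{proposition}

\begin{proof}
By W1 and transport of structure, the formula holds if the representation on
the right is formed from the datum ${}^n\Sigma$. So it suffices to show that
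equivalent data give the same $\kappa_x$. By Lemma~\ref{lem:rigid} this is true
on $K_{x,+}$. Let $J^i_{x,\scn}$ be the analogue of $J^i_x$ in $G^{i+1}_\scn$.
It maps onto $\fm_{i,x,s_i:s_i+}$, so $K_x$ is generated by $K_{x,+}$ and the
images of these groups. The characters $\phi_l$ with $l>i$ are trivial on
$J^i_{x,\scn}$ by Lemma~\ref{lem:char}(1). The pullback of $j^i_x$ to
$J^i_{x,\scn}$ depends only on the values $X_i(H_\alpha)$ modulo elements of
valuation greater than $-r_i$, because the $H_\alpha$ span the Lie algebra of a
maximal torus of $G^{i+1}_\scn$. By Lemma~\ref{lem:rigid} these values depend
only on the equivalence class.
\end{proof}

\subsection{Comparison of two points}\label{sub:two}

We use Notation~\ref{not:iwahori}. The subspaces $\fm^U$ and $\fm^{\bU}$ are
isotropic, dual to each other, and orthogonal to $\fm^M$. So we have the mixed
model $\cS=C_c^\infty(\fm^{\bU})\otimes\cS^M$, where $\cS^M$ is the
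Schr\"odinger representation for $\fm^M$. Here $\fm^{\bU}$ acts by translations
and $\fm^U$ acts by multiplication by characters. Evaluation at $0$ gives a map
$q\colon\cS\to\cS^M$, which identifies $\cS^M$ with the $\fm^U$-coinvariants.
For $x$ in the apartment of $S$ we get
\begin{equation}\label{eq:mixed}
\cS_x=C\bigl(\Lambda_x^{\bU}/\Lambda_{x,+}^{\bU}\bigr)\otimes\cS^M_x,
\end{equation}
where $C(\cdot)$ denotes the $\cC$-valued functions on a finite set.

Apply Lemma~\ref{lem:special} with $T\supset S$, and note that $\phi_l$ is
trivial on $G^l\cap U$ and on $G^l\cap\bU$. Then \eqref{eq:kappa} shows the
following. The groups $K_x^U$ and $K_x^{\bU}$ act on \eqref{eq:mixed} through
their surjections onto $\Lambda_x^U/\Lambda_{x,+}^U$ and
$\Lambda_x^{\bU}/\Lambda_{x,+}^{\bU}$. The group $K_x^M$ acts on the factor
$\cS^M_x$ alone, by the formulas \eqref{eq:kappa} for $M$. This last
representation has only scalar endomorphisms, and it does not change if $x$ is
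replaced by $x+t\lambda$. In particular, $q$ identifies $\cS^M_x$ with the
$K_x^U$-coinvariants of $\cS_x$.

\begin{lemma}\label{lem:hom}
For all $x,y\in\cB^0$, the module $\Hom_{K_x\cap K_y}(\cS_x,\cS_y)$ is free of
rank one, with basis $e_y|_{\cS_x}$.
\end{lemma}

\begin{proof}
Write $y=x+\lambda$ and use \eqref{eq:iwahori}. The group $K_x^U$ acts
trivially on $\cS_y$, and $K_y^{\bU}$ acts trivially on $\cS_x$. So the
equivariant maps are the $K_x^M$-maps from the $K_x^U$-coinvariants of $\cS_x$
to the $K_y^{\bU}$-invariants of $\cS_y$. By \eqref{eq:mixed}, these are the
multiples of $f\otimes v\mapsto f(0)\mathbf 1_{\Lambda_y^{\bU}}\otimes v$. On
the first factor, $e_y$ multiplies by $\mathbf 1_{\Lambda_y^{\bU}}$ and
averages over $\Lambda_{y,+}^{\bU}$. Since
$\Lambda_y^{\bU}\subset\Lambda_{x,+}^{\bU}$, the displayed map is $e_y$.
\end{proof}

Write $x\preceq y$ if $K_{x,+}\subset K_{y,+}$ and
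$\Lambda_{x,+}\subset\Lambda_{y,+}$. This is a $\tG^0$-invariant preorder on
$\cB^0$, and $x\preceq y$ holds for all $y$ near $x$. It implies
$G^0_{x,0+}\subset G^0_{y,0+}$, so that $x$ lies in the closure of the
$G^0$-facet of $y$.

\begin{lemma}\label{lem:ind}
If $x\preceq y$, then $\cS_y\subset\cS_x$, and this inclusion induces an
isomorphism $\ind_{K_x\cap K_y}^{K_x}\cS_y\simeq\cS_x$.
\end{lemma}

\begin{proof}
The inclusion is $e_x|_{\cS_y}$, so it is equivariant by Lemma~\ref{lem:hom}.
Write $y=x+\lambda$. We have
$\Lambda_y^{\bU}\subset\Lambda_{x,+}^{\bU}\subset\Lambda_{y,+}^{\bU}$, so these
three lattices are equal. The same holds for the groups $K$. Thus $\cS_y$ is
the summand of \eqref{eq:mixed} supported at $0$. By \eqref{eq:iwahori} we have
$K_x/(K_x\cap K_y)=K_x^{\bU}/K_{x,+}^{\bU}=\Lambda_x^{\bU}/\Lambda_{x,+}^{\bU}$,
and this set permutes the summands simply transitively.
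\end{proof}

\section{Hecke algebras and blocks of disconnected groups}\label{sec:main}

\subsection{The functor}

For $V^0\in\Rep(\tG^0)$, let $V^0_x$ be the submodule on which $G^0_{x,0+}$
acts by $\phi$. Let $\Rep^\phi(\tG^0)$ consist of the $V^0$ with
$V^0=\sum_xV^0_x$. It is a direct factor of $\Rep(\tG^0)$, by the depth
decomposition for $G^0$ \cite[Appendix]{Dat}. The objects
$Q_x=\ind_{G^0_{x,0+}}^{\tG^0}\phi$ are finitely generated, projective, and
generate it. All colimits below are taken over $(\cB^0,\preceq)$, with
transition maps from $y$ to $x$ when $x\preceq y$.

\begin{lemma}\label{lem:colim}
For $V^0\in\Rep^\phi(\tG^0)$, the map $\varinjlim_xV^0_x\to V^0$ is bijective.
\end{lemma}

\begin{proof}
The module $V^0_x$ depends only on the facet of $x$. By
\cite[Theorem~2.4]{MS}, applied to $V^0\otimes\phi^{-1}$, the colimit of these
modules over the facets of the building of $G^0$ is $V^0$. Facets are
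connected, and $x\preceq y$ for $y$ near $x$. So the map from $V^0_x$ to our
colimit depends only on the facet of $x$, and these maps are compatible with
passing to faces. We obtain a surjection from $V^0$ onto our colimit, and the
map in the statement is a left inverse of it.
\end{proof}

For $V\in\Rep(\tG)$ put $R_x(V)=\Hom_{K_x}(\cS_x,V)$. This functor is exact,
commutes with direct sums, and is represented by $P_x=\ind_{K_x}^{\tG}\cS_x$.
If $x\preceq y$, then by Lemma~\ref{lem:ind} each $f\in R_y(V)$ extends
uniquely to an element of $R_x(V)$. This defines transitive maps
$R_y(V)\to R_x(V)$. By Proposition~\ref{prop:equivariant}, $n\in\tG^0$ maps
$R_x(V)$ to $R_{nx}(V)$ by
\[
n\cdot f=n\circ f\circ\omega(n)^{-1},
\]
compatibly with the transition maps. By W2 and \eqref{eq:kappa}, the group
$G^0_{x,0+}$ acts on $R_x(V)$ by $\phi$.

\begin{definition}
We put $R(V)=\varinjlim_xR_x(V)\in\Rep^\phi(\tG^0)$.
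\end{definition}

\begin{proposition}\label{prop:key}
Fix $y\in\cB^0$. There are isomorphisms $R_x(P_y)\simeq(Q_y)_x$ that are
compatible with the transition maps and with the action of $\tG^0$. For each
$g\in\tG$, they match the maps with image supported on $K_xgK_y$ with the
vectors supported on $K_xgK_y\cap\tG^0$. The canonical element of $R_y(P_y)$
corresponds to $1\otimes1$.
\end{proposition}

\begin{proof}
Let $f\in R_x(P_y)$ and $n\in\tG^0$. The component of $f$ in $n\otimes\cS_y$ is
equivariant under $K_x\cap K_{ny}$. By Proposition~\ref{prop:equivariant} and
Lemma~\ref{lem:hom}, it has the form
\begin{equation}\label{eq:component}
v\longmapsto c_n(f)\ n\otimes e_y\omega(n)^{-1}v
\end{equation}
for a unique $c_n(f)\in\cC$. By W2, the vector $c_n(f)\,n\otimes1\in Q_y$
depends only on $nG^0_{y,0+}$. We send $f$ to the sum of these vectors. The
formula \eqref{eq:component} does not involve $x$, so our maps commute with the
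transition maps. They are $\tG^0$-equivariant, since
$c_{mn}(m\cdot f)=c_n(f)$. In particular they take $R_x(P_y)$ into $(Q_y)_x$.

By the Mackey formula, $R_x(P_y)$ is the direct sum of the modules
$\Hom_{K_x\cap{}^gK_y}(\cS_x,g\otimes\cS_y)$ over the double cosets $K_xgK_y$.
By Corollary~\ref{cor:cosets}(1), only the double cosets $K_xnK_y$ with
$n\in\tG^0$ contribute. By Lemma~\ref{lem:hom}, $c_n$ maps the corresponding
summand isomorphically onto $\cC$. Similarly $(Q_y)_x$ is a direct sum of free
modules of rank one, one for each double coset $G^0_{x,0+}nG^0_{y,0+}$, on
which the coefficient of $n\otimes1$ is a coordinate. By
Corollary~\ref{cor:cosets}(2), our map matches the two decompositions.
\end{proof}

\begin{theorem}\label{thm:functor}
For every $V\in\Rep(\tG)$ and $x\in\cB^0$, the map $R_x(V)\to R(V)_x$ is
bijective. The functor $R$ is exact, commutes with direct sums, and satisfies
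$R(P_y)\simeq Q_y$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:key} and Lemma~\ref{lem:colim} give $R(P_y)\simeq Q_y$,
and they give the first claim for direct sums of the $P_y$. For general $V$,
let $P$ be the direct sum of one copy of $P_y$ for each $y$ and each map
$P_y\to V$. Form $P'$ in the same way from the kernel of $P\to V$. Then
$R_x(P')\to R_x(P)\to R_x(V)\to0$ is exact for all $x$. Colimits are right
exact and $V^0\mapsto V^0_x$ is exact, so the first claim holds for $V$. Since
the $R_x$ are exact, and an object of $\Rep^\phi(\tG^0)$ vanishes if all its
modules $V^0_x$ do, $R$ is exact.
\end{proof}

\subsection{Hecke algebra isomorphisms}

Let $x\in\cB^0$, and let $K^0$ be a subgroup of the stabilizer of $x$ in
$\tG^0$ that contains $G^0_{x,0+}$. Let $\rho^0$ be a representation of $K^0$
on which $G^0_{x,0+}$ acts by $\phi$. Put $K=K^0K_x$. Let $K^0$ act on
$\rho=\rho^0\otimes\cS_x$ by $\rho^0\otimes\omega$, and let $K_x$ act by
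$1\otimes\kappa_x$. By W2 and Proposition~\ref{prop:equivariant}, this defines
a representation of $K$.

\begin{theorem}\label{thm:hecke}
We have $R(\ind_K^{\tG}\rho)\simeq\ind_{K^0}^{\tG^0}\rho^0$, and $R$ induces an
algebra isomorphism
\[
\cH(\tG,(K,\rho))\xrightarrow{\ \sim\ }\cH(\tG^0,(K^0,\rho^0)).
\]
The left side is supported on $K\tG^0K$. For $n\in\tG^0$ we have
$KnK\cap\tG^0=K^0nK^0$, and the elements supported on $KnK$ correspond to those
supported on $K^0nK^0$.
\end{theorem}

\begin{proof}
Let $k\in K^0$ act on the right of $P_x$ by
$g\otimes v\mapsto gk\otimes\omega(k)^{-1}v$, and on the right of $Q_x$ by
$n\otimes1\mapsto nk\otimes1$. Then
\[
\ind_K^{\tG}\rho=P_x\otimes_{\cC[K^0]}\rho^0,\qquad
\ind_{K^0}^{\tG^0}\rho^0=Q_x\otimes_{\cC[K^0]}\rho^0.
\]
By \eqref{eq:component}, the isomorphism $R(P_x)\simeq Q_x$ respects these
actions. Since $R$ commutes with colimits, we obtain the first claim. For any
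$V$, Theorem~\ref{thm:functor} gives
\[
\Hom_K(\rho,V)=\Hom_{K^0}(\rho^0,R_x(V))=\Hom_{K^0}(\rho^0,R(V)).
\]
For $V=\ind_K^{\tG}\rho$, this takes the canonical inclusion of $\rho$ to that
of $\rho^0$. So, by Frobenius reciprocity, the map
$\Hom(\ind\rho,V)\to\Hom(\ind\rho^0,R(V))$ induced by $R$ is this bijection.
Now take $V=\ind_K^{\tG}\rho$. The claims about supports follow from
Corollary~\ref{cor:cosets}(2) and Proposition~\ref{prop:key}, since the part of
$\ind_K^{\tG}\rho$ supported on $KgK$ is obtained by tensoring the
corresponding part of $P_x$ with $\rho^0$.
\end{proof}

\begin{remark}\label{rem:KY}
Let $\cC$ be an algebraically closed field. The characters in a Kim--Yu datum
can be replaced by $\mu_{p^\infty}$-valued ones without changing them on
pro-$p$ subgroups. By Schur's lemma, any two extensions of $\kappa_x$ to $K$
differ by a character of $K/K_x$. So every Kim--Yu type, twisted by the
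character of \cite{FKS} or not, is of the form $(K,\rho)$ above. The
representation $\rho^0\otimes\phi^{-1}$ may differ from the depth-zero
representation used in \cite{AFMO} by a character of $K^0/G^0_{x,0+}$, which we
do not compute. See \cite{FK} for comparisons of this kind.
\end{remark}

\subsection{Application: Reduction to depth zero}

Let $\Rep^\Sigma(\tG)$ be the category of representations that are generated by
their $\vartheta_x$-isotypic vectors for $x\in\cB^0$. These are the quotients
of direct sums of the $P_x$.

\begin{theorem}\label{thm:equiv}
Suppose that $p\nmid|W|$. Then $\Rep(\tG)=\prod_\Sigma\Rep^\Sigma(\tG)$, where
$\Sigma$ runs over the data up to equivalence and $\tG$-conjugacy. The functor
$R_\Sigma$ vanishes on all factors but $\Rep^\Sigma(\tG)$, and it induces an
equivalence
\[
\Rep^\Sigma(\tG)\xrightarrow{\ \sim\ }\Rep^\phi(\tG^0).
\]
\end{theorem}

\begin{proof}
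Every smooth $\cC$-representation of $G$ is spanned by its
$\vartheta_x$-isotypic vectors, as $\Sigma$ and $x$ vary. This is part (iii) of
the main result of \cite{DF}, which rests on \cite{Fi}. So the $P_x$, for all
$\Sigma$ and $x$, are projective generators of $\Rep(\tG)$. By the Mackey
formula and Proposition~\ref{prop:int}, there is no nonzero map between
generators attached to different classes. This gives the product decomposition
and the vanishing.

By Theorem~\ref{thm:functor}, $R$ is exact, commutes with direct sums, takes
$P_x$ to $Q_x$, and induces bijections $\Hom(P_x,V)\to\Hom(Q_x,R(V))$. Every
object of $\Rep^\Sigma(\tG)$ has a presentation by sums of the $P_x$, and every
object of $\Rep^\phi(\tG^0)$ has one by sums of the $Q_x$. So $R$ is fully
faithful and essentially surjective.
\end{proof}

Now let $\tG$ be the group of $F$-points of a smooth affine group with identity
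component $G$. Then $A=\tG^0/G^0$ embeds in the finite group $\tG/G$, and
$\tG^0$ is the group of $F$-points of a reductive group with identity component
$G^0$ and constant component group $A$. A representation of such a group has
\emph{depth zero} if its restriction to the identity component does.

\begin{theorem}\label{thm:depthzero}
Suppose that $p\nmid|W|$. For every datum $\Sigma$ there are a finite group
$\mu\subset\mu_{p^\infty}$ and a central extension $\widehat A$ of $A$ by $\mu$
with the following properties.
\begin{enumerate}
\item The group $\widehat G^0=\tG^0\times_A\widehat A$ is the group of
$F$-points of a reductive group with identity component $G^0$. The category
$\Rep^\Sigma(\tG)$ is equivalent to the direct factor of the category of
depth-zero representations of $\widehat G^0$ on which $\mu$ acts by its
tautological character.
\item If the class of $\widehat A$ vanishes in $H^2(A,\mu_{p^\infty})$, then
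$\Rep^\Sigma(\tG)$ is equivalent to the category of all depth-zero
representations of $\tG^0$. This happens if the Sylow $p$-subgroups of $\tG/G$
are cyclic, or if $\tG^0\to A$ splits.
\end{enumerate}
In particular, every block of $\tG$ is equivalent to a depth-zero block of a
reductive group whose identity component is a tame twisted Levi subgroup of
$G$.
\end{theorem}

\begin{proof}
Since $p\nmid|W|$, we have $p\nmid|\pi_1(G^0_\der)|$. Let $D=G^0/G^0_\der$. By
Lemma~\ref{lem:char}(2), the restrictions of $\phi$ to the groups $G^0_{x,0+}$
come from one character of $D_{0+}$, and this character is invariant under
$\tG^0$. Tensor \eqref{eq:monomial} with $X_*(D)$ and take Galois invariants.
This gives a decomposition $D=D_C\times D_{0+}$ that is preserved by all
$F$-automorphisms of $D$. Extend our character trivially on $D_C$ and pull it
back to $G^0$. The result is a $\tG^0$-invariant character $\phi^\circ$ of
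$G^0$, with finite image $\mu$, that agrees with $\phi$ on each $G^0_{x,0+}$.

Put $\widehat A=\tG^0/\ker\phi^\circ$. By invariance, this is a central
extension of $A$ by $G^0/\ker\phi^\circ=\mu$. Viewing $\widehat A$ as a
constant group scheme, we obtain the algebraic structure on $\widehat G^0$.
Write $\bar n$ for the image of $n\in\tG^0$ in $\widehat A$. Then
$\widehat\phi(n,a)=\bar na^{-1}\in\mu$ is a character of $\widehat G^0$. It
restricts to $\phi^\circ$ on $G^0\times1$ and to $z\mapsto z^{-1}$ on
$1\times\mu$. So inflating to $\widehat G^0$ and twisting by
$\widehat\phi^{-1}$ identifies $\Rep^\phi(\tG^0)$ with the category in (1). Now
apply Theorem~\ref{thm:equiv}.

If the class vanishes, then the inclusion $\mu\subset\mu_{p^\infty}$ extends to
a character of $\widehat A$. So $\phi^\circ$ extends to $\tG^0$, and we twist
by the inverse of this extension. Finally, $H^2(A,\mu_{p^\infty})$ embeds in
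the corresponding group for a Sylow $p$-subgroup, and that group vanishes in
the cyclic case. A splitting of $\tG^0\to A$ splits $\widehat A$.
\end{proof}

\subsection{Automorphisms and parabolic induction}

\begin{corollary}\label{cor:aut}
Let $\Gamma$ be any group that acts on $G$ by $F$-automorphisms and preserves
the equivalence class of $\Sigma$. The functor
$R\colon\Rep(G)\to\Rep^\phi(G^0)$ can be chosen so that there are natural
isomorphisms ${}^\gamma R(V)\simeq R({}^\gamma V)$ for $\gamma\in\Gamma$ that
are compatible with products in $\Gamma$.
\end{corollary}

\begin{proof}
Choose the form and $\omega$ for $\tG=G\rtimes\Gamma$, with $\Gamma$ discrete.
The isomorphisms are given by $f\mapsto f\circ\omega(\gamma)^{-1}$.
\end{proof}

For example, let $p\nmid|W|$ and let $\cC$ be an algebraically closed field.
Then an irreducible $\pi\in\Rep^\Sigma(G)$ is $\Gamma$-stable if and only if
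$R(\pi)$ is, and the two obstructions in $H^2(\Gamma,\cC^\times)$ to extending
them to the semidirect products are equal.

Now let $\lambda$ be an $F$-rational cocharacter of $G^0$, and let $M$, $U$ and
$\bU$ be as in Notation~\ref{not:iwahori}. Let $\tM$ be a subgroup of $\tG$
that normalizes $M$ and $U$ and satisfies $\tM\cap G=M$. Put $M^i=M\cap G^i$,
$U^0=U\cap G^0$ and $\tM^0=\tM\cap\tG^0$. The restrictions of the $\phi_i$ to
the $M^i$ inherit GE1 and GE2, as in \cite[Lemma~3.7.1]{AFMO}. Whenever
$M^i=M^{i+1}$, we omit $M^i$ and multiply $\phi_i$ into $\phi_{i+1}$. This
gives a datum $\Sigma_M$ for $M$, with groups $K_x^M$. The stabilizer of its
class in $\tM$ is $\tM^0$, by Lemma~\ref{lem:rigid} applied to a tame maximal
torus of $M^0$.

The restriction of our form to $\fm^M$ is admissible. The group $\tM^0U^0$ acts
through $\omega$ on the $\fm^U$-coinvariants $\cS^M$. Since $q(\cS_x)=\cS_x^M$,
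the action of $\tM^0$ is a Weil action for $\Sigma_M$. An element of $U^0$
commutes with the Heisenberg group of $\fm^M$, so it acts by a scalar. It lies
in some $G^0_{x,0+}$ with $x$ in the building of $M^0$, so the scalar is $1$ by
W2. Let $R^M$ be the functor for $\tM$ defined by these choices. Jacquet
modules and induction are unnormalized.

\begin{theorem}\label{thm:jacquet}
For $V\in\Rep(\tG)$ there is a natural isomorphism
$R(V)_{U^0}\simeq R^M(V_U)$ of representations of $\tM^0$. If $p\nmid|W|$ and
$Y\in\Rep^{\Sigma_M}(\tM)$, then $\Ind_{\tM U}^{\tG}Y$ lies in
$\Rep^\Sigma(\tG)$, and
\[
R\bigl(\Ind_{\tM U}^{\tG}Y\bigr)\simeq\Ind_{\tM^0U^0}^{\tG^0}R^M(Y).
\]
\end{theorem}

\begin{proof}
Let $\cB^0_M\subset\cB^0$ be the union of the apartments of the maximal split
tori of $M^0$. It meets each $U^0$-orbit in exactly one point. Let
$\mathrm{pr}\colon V\to V_U$ be the projection. For $x\in\cB^0_M$ and
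$f\in R_x(V)$, Section~\ref{sub:two} shows that
$\mathrm{pr}\circ f=\beta(f)\circ q$ for a unique $\beta(f)\in R^M_x(V_U)$.
Since $U^0$ acts trivially on $\cS^M$ and on $V_U$, the same formula defines
$\beta$ on $R_{ux}(V)$ for $u\in U^0$, and $\beta(u\cdot f)=\beta(f)$. If
$x\preceq y$, we can translate by $U^0$ so that $y\in\cB^0_M$. Then
$x\in\cB^0_M$ as well, and $\beta$ commutes with the transition maps. So we
obtain an $\tM^0$-equivariant map $\beta\colon R(V)_{U^0}\to R^M(V_U)$.

Fix $x\in\cB^0_M$ and put $x_t=x+t\lambda$. As $t\to\infty$, the groups
$K^U_{x_t}$ increase to $U$ and the groups $K^{\bU}_{x_t}$ shrink to $1$. For
$t$ outside a discrete set, both act trivially on $\cS_{x_t}$, and
$q\colon\cS_{x_t}\to\cS^M_x$ is bijective. Call such $t$ generic. Let
$\varepsilon_t$ denote averaging over $K^U_{x_t}$.

\emph{Surjectivity.} Let $h\in R^M_x(V_U)$, and lift it to a $K^M_x$-map
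$\tilde h\colon\cS^M_x\to V$. For large generic $t$, the image of $\tilde h$ is
fixed by $K^{\bU}_{x_t}$. By the Iwahori decomposition,
$\varepsilon_t\circ\tilde h\circ q$ is then the average of $\tilde h\circ q$
over $K_{x_t}$. So it lies in $R_{x_t}(V)$, and $\beta$ maps it to $h$.

\emph{Injectivity.} The representation $R(V)_{U^0}$ lies in
$\Rep^\phi(\tM^0)$, since it is spanned by the images of the $R_x(V)$ with
$x\in\cB^0_M$. So it suffices to show that a vector $w\in\ker\beta$ on which
$M^0_{x,0+}$ acts by $\phi$ is zero. The lifting argument just given, applied
to $G^0$, shows that $w$ is the image of some
$f\in R(V)_{x_{t_0}}=R_{x_{t_0}}(V)$. For $t\ge t_0$, let $f_t\in R(V)$ be the
average of $f$ over $G^0_{x_t,0+}\cap U^0$. It lies in $R_{x_t}(V)$ and still
has image $w$.

We claim that the image of the map $f_t\colon\cS_{x_t}\to V$ lies in the span
of the $K^U_{x_t}$-translates of the image of $f$. By compactness, it suffices
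to pass from $t$ to $t'>t$ when $x_t$ and $x_{t'}$ are comparable. If
$x_{t'}\preceq x_t$, then $f_{t'}$ is the extension of $f_t$, and
$K_{x_{t'}}=K^U_{x_{t'}}(K_{x_{t'}}\cap K_{x_t})$. If $x_t\preceq x_{t'}$, then
$f_{t'}$ is the restriction of an average of maps
$u\circ f_t\circ\omega(u)^{-1}$ with $u\in K^U_{x_{t'}}$. In both cases the
claim persists.

For generic $t$ we have $f_t=\varepsilon_t\circ f_t$, so the image of $f_t$ is
contained in that of $\varepsilon_t\circ f$. Since $\beta(f)=0$, we have
$\mathrm{pr}\circ f=0$, and hence $\varepsilon_t\circ f=0$ for large $t$. Thus
$w=0$.

\emph{Induction.} By adjunction, Theorem~\ref{thm:equiv} for $\tM$, and the
first part,
\[
\Hom(V,\Ind Y)=\Hom(V_U,Y)=\Hom(R(V)_{U^0},R^M(Y))=\Hom(R(V),\Ind R^M(Y)).
\]
This vanishes if $R(V)=0$, so $\Ind Y$ lies in $\Rep^\Sigma(\tG)$. The same
argument for $\tG^0$ and the datum $(G^0,\phi)$ shows that $\Ind R^M(Y)$ lies
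in $\Rep^\phi(\tG^0)$. The last claim now follows from
Theorem~\ref{thm:equiv} and Yoneda's lemma.
\end{proof}

Twisting the Weil action on $\cS^M$ by the square root of a quotient of modulus
characters gives the same statements for the normalized functors.

\appendix
\section{Appendix}
\subsection{The central extension is necessary}\label{app}

Let $F=\mathbb Q_p(\mu_p)$ and $\cC=\bC$. Let $\mathsf E$ be a nonabelian group
of order $p^3$, with center $\mu_p$ and quotient $A=(\bZ/p)^2$. Let
$\mathbb G_m\mathsf E$ be the central product in which the two copies of
$\mu_p$ are identified. Let $\tG$ be the group of $F$-points of
$(\mathbb G_m\mathsf E)\ltimes\mathbb G_m^A$, where $A$ permutes the factors of
$\mathbb G_m^A$ by translation. The identity component is the split torus
$G=\mathbb G_m\times\mathbb G_m^A$. So $W=1$, and $G$ is the only twisted Levi
subgroup.

\begin{proposition}
There is a block of $\tG$ that is not equivalent to a depth-zero block of any
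group $G'$ with $G\subset G'\subset\tG$.
\end{proposition}

\begin{proof}
Given a block, let $\nu$ be the function on the maximal spectrum of its center
that counts the simple objects with a given central character. Up to
homeomorphism of the spectrum, $\nu$ is invariant under equivalence. Let
$Y=\bC^\times\times(\bC^\times)^A$ be the torus of unramified characters of
$G$. The group $A$ acts faithfully on $Y$.

Since $\mu_p\subset1+\fp$, the group $G'/G_{0+}$ is the semidirect product of
$G/G_{0+}$ and a subgroup of $A$. So each depth-zero block of $G'$ is the
category of modules over $\bC[Y]\rtimes B$ for some $B\subset A$. Its center is
$\bC[Y]^B$, and $\nu(y)$ is the order of the stabilizer $B_y$. Hence the set
where $\nu\ge p$ is Zariski closed.

Now let $\chi$ be a character of $\cO^\times$ that is faithful on $\mu_p$.
Consider the representations of $\tG$ on which
$\cO^\times\times(\cO^\times)^A$ acts by $\chi\times1$. They are the modules
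over the twisted crossed product $\bC[Y]\rtimes_cA$, where $c$ is the class of
$\mathsf E$. The center is the domain $\bC[Y]^A$, so this is a block. Here
$\nu(y)$ is the number of irreducible $c$-projective representations of $A_y$.
This number is $p$ if $A_y$ has order $p$, and it is $1$ if $A_y=A$. For
$B\subset A$ of order $p$, the fixed locus $Y^B$ is irreducible and properly
contains $Y^A$. So the set where $\nu\ge p$ is not closed.
\end{proof}

\begin{thebibliography}{AFMO}

\bibitem[AFMO]{AFMO} J.~D. Adler, J.~Fintzen, M.~Mishra and K.~Ohara,
\emph{Reduction to depth zero for tame $p$-adic groups via Hecke algebra
isomorphisms}, arXiv:2408.07805.

\bibitem[CK]{CK} Y.~Cheng and T.~Kaletha, \emph{The Aubert and Bernstein
involutions for disconnected groups}, arXiv:2607.10660.

\bibitem[Dat]{Dat} J.-F. Dat, \emph{Finitude pour les repr\'esentations lisses
de groupes $p$-adiques}, J. Inst. Math. Jussieu \textbf{8} (2009), 261--333.

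\bibitem[DF]{DF} J.-F. Dat and J.~Fintzen, \emph{Parametrization and reduction
to depth zero of $\overline{\mathbb Z}[\frac1p]$-blocks of tame $p$-adic
groups}, arXiv:2602.12333.

\bibitem[Fi]{Fi} J.~Fintzen, \emph{Types for tame $p$-adic groups}, Ann. of
Math. \textbf{193} (2021), 303--346.

\bibitem[FK]{FK} J.~Fintzen and T.~Kaletha, \emph{Supercuspidal representations
and types via double covers and the Fourier--Weil representation},
arXiv:2611.31396.

\bibitem[FKS]{FKS} J.~Fintzen, T.~Kaletha and L.~Spice, \emph{A twisted Yu
construction, Harish-Chandra characters, and endoscopy}, Duke Math. J.
\textbf{172} (2023), 2241--2301.

\bibitem[Fu]{Fu} A.~Fujii, \emph{The local Langlands correspondence of
essentially unipotent supercuspidal representations for disconnected reductive
groups}, arXiv:2604.25198.

\bibitem[HM]{HM} J.~Hakim and F.~Murnaghan, \emph{Distinguished tame
supercuspidal representations}, Int. Math. Res. Pap. (2008), no.~2.

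\bibitem[Ka1]{Kal1} T.~Kaletha, \emph{Regular supercuspidal representations},
J. Amer. Math. Soc. \textbf{32} (2019), 1071--1170.

\bibitem[Ka2]{Kal2} T.~Kaletha, \emph{On the local Langlands conjectures for
disconnected groups}, arXiv:2210.02519.

\bibitem[KY]{KY} J.-L. Kim and J.-K. Yu, \emph{Construction of tame types}, in
Representation theory, number theory, and invariant theory, Progr. Math.
\textbf{323}, Birkh\"auser, 2017, 337--357.

\bibitem[Ku]{Ku} S.~S. Kudla, \emph{Splitting metaplectic covers of dual
reductive pairs}, Israel J. Math. \textbf{87} (1994), 361--401.

\bibitem[MS]{MS} R.~Meyer and M.~Solleveld, \emph{Resolutions for
representations of reductive $p$-adic groups via their buildings}, J. Reine
Angew. Math. \textbf{647} (2010), 115--150.

\bibitem[MVW]{MVW} C.~M{\oe}glin, M.-F. Vign\'eras and J.-L. Waldspurger,
\emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math.
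\textbf{1291}, Springer, 1987.

\bibitem[OT]{OT} K.~Ohara and C.-C. Tsai, \emph{Reduction to depth zero and
Gelfand--Graev representations}, arXiv:2612.22652.

\bibitem[Yu]{Yu} J.-K. Yu, \emph{Construction of tame supercuspidal
representations}, J. Amer. Math. Soc. \textbf{14} (2001), 579--622.

\end{thebibliography}
\end{document}
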